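# Direct proofs of existence for the critical Schrödinger system with K-wise interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Giaretto and Soave proved two general existence theorems for a Brezis–Nirenberg system with $K$-wise interaction. The first gives ground states for every positive coupling, with a positive coexistence threshold. The second gives least energy positive solutions for weak coupling when $N=K=3$. We prove both in full, each in about a page, using ordinary minimizing sequences. The same argument settles the weak coupling problem for interaction exponent $q<2$, which they left open.

## 1. Results and earlier proofs

Let $\Omega\subset\mathbb R^N$ be a bounded domain. Let $N,K\ge3$, $p=\frac{2N}{N-2}$, $q=p/K\ge1$ and $\mu_i,\beta>0$. We consider weak solutions $u\in H=H_0^1(\Omega;\mathbb R^K)$ of

$$-\Delta u_i+\lambda_iu_i=g_i(u):=\mu_i|u_i|^{p-2}u_i+\beta f_q(u_i)\prod_{j\ne i}|u_j|^q,\qquad i=1,\dots,K.\tag{1}$$

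Here $f_q(s)=|s|^{q-2}s$ for $s\ne0$, and $f_q(0)=0$. As in [FGS], we assume $-\lambda_1(\Omega)<\lambda_i<0$. If $N=3$ we also assume $\lambda_i<-\lambda^*(\Omega)$, where $\lambda^*(\Omega)$ is the Brezis–Nirenberg threshold.

Write $|\cdot|_p$ for the $L^p$ norm, $\|v\|_i^2=\int(|\nabla v|^2+\lambda_iv^2)$ and $\|u\|^2=\sum_i\|u_i\|_i^2$. Let $S$ be the Sobolev constant. The assumptions make $\|\cdot\|$ an equivalent norm on $H$, and they give the scalar Brezis–Nirenberg inequality [BN]

$$0<S_i:=\inf_{|v|_p=1}\|v\|_i^2<S.\tag{2}$$

For $N=3$, this is the property that defines $\lambda^*(\Omega)$. Put

$$A_i=\|u_i\|_i^2,\qquad C_i=\mu_i|u_i|_p^p,\qquad R=\int\prod_i|u_i|^q,\qquad D=\beta R,\qquad B_i=C_i+D.$$

The energy is $E(u)=\frac12\|u\|^2-\frac1pP(u)$, where

$$P(u)=\sum_iB_i=\int F(u),\qquad F(z)=\sum_i\mu_i|z_i|^p+K\beta\prod_i|z_i|^q.$$

The two Nehari sets are

$$\mathcal M'=\{u\ne0:\|u\|^2=P(u)\},\qquad \mathcal M=\{u: A_i=B_i>0\text{ for all }i\}\subset\mathcal M'.$$

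On both, $E=\|u\|^2/N$. Set $\mathcal B'=\inf_{\mathcal M'}E$ and $\mathcal B=\inf_{\mathcal M}E$.

Every nonzero solution lies in $\mathcal M'$. Every *fully non-trivial* solution, meaning one with all $u_i\ne0$, lies in $\mathcal M$. A *ground state* is a nonzero solution of least energy. Following [GS, FGS], define

$$m=\max_i\mu_iS_i^{-p/2},\qquad \bar\beta=\inf_{R(u)>0}\frac{m\|u\|^p-\sum_iC_i(u)}{K\,R(u)}.$$

**Theorem A** ([FGS, Theorem 1.7]). *For every $\beta>0$, the level $\mathcal B'$ is attained by a nonnegative ground state. Moreover $\bar\beta>0$, and:*

- *if $\beta>\bar\beta$, every nonnegative ground state is positive, and $\mathcal B=\mathcal B'$ is attained;*
- *if $\beta<\bar\beta$, every ground state has exactly one nonzero component.*

**Theorem B** ([FGS, Theorem 1.10]). *Let $N=K=3$. For all sufficiently small $\beta>0$, the level $\mathcal B$ is attained by a positive solution of (1).*

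In every other admissible case $1\le q<2$. The corresponding problem is stated as open in the introduction of [FGS].

**Theorem C** (new). *The conclusion of Theorem B also holds when $1\le q<2$.*

### Earlier proofs

The proof of Theorem A in [FGS] first solves the limit system in $\mathbb R^N$ and compares its level with $\mathcal B'$. It then uses the mountain pass theorem, a Brezis–Lieb lemma for products, and an auxiliary functional for $q=1$. For the threshold it refers to [GS].

Existence results for general $C^1$ homogeneous potentials, a class that excludes $q=1$, are in [ADM, Gl] and the references there. The standard route is a sharp vector-valued Sobolev constant followed by a compactness theorem below that constant. Its shortest version, Lieb's argument in [BN], still needs a vector-valued Brezis–Lieb lemma.

The proof of Theorem B in [FGS] is the only one I know. It computes a whole-space level by Kuhn–Tucker analysis, and proves two strict energy estimates with Miranda's theorem and the implicit function theorem. It imports five results on $\mathcal M$ from [GS]. It then uses Ekeland's principle, Brezis–Lieb splitting, Miranda's theorem again, and a case analysis of vanishing components. The analogous theorem for pairwise coupling [LYZ] uses constrained Palais–Smale sequences and induction over subsystems.

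### What is new

None of those tools is used below. Apart from (2), we need only basic Sobolev space facts, including Rellich's theorem, and the strong maximum principle. There are three simplifications.

1. One short lemma shows that the weak limit of a minimizing sequence solves (1). It covers $q=1$, and we never need to prove strong convergence.
2. The positivity of $\bar\beta$ follows from a one-line inequality, which also gives the explicit bound $\bar\beta\ge(\mu_1\cdots\mu_K)^{1/K}/K$.
3. For weak coupling we minimize an explicit penalized energy on an open set. We never project onto $\mathcal M$ or show that it is a manifold.

Several underlying ideas are classical. Perturbing a minimizing sequence by a fixed test function goes back at least to Brezis and Lieb [BL]. Using (2) to keep a weak limit nonzero is the idea of Aubin and of Brezis and Nirenberg. Our penalty is a weighted augmented Lagrangian [He] with zero multipliers. The comparison of energies on the two sides of $\bar\beta$ follows [GS].

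For completeness, the appendix derives the remaining theorems of [FGS], which concern equal $\lambda_i$.

## 2. Weak limits

All the functionals above are unchanged when each $u_i$ is replaced by $|u_i|$. Each component of a nonnegative solution is superharmonic, so it is either zero or positive. Hölder's inequality gives

$$P(u)\le F(|u_1|_p,\dots,|u_K|_p),\tag{3}$$

with equality if $u=yw$ for a vector $y\in\mathbb R^K$ and a scalar function $w$. Rellich's theorem gives

$$v_n\rightharpoonup0\text{ in }H_0^1(\Omega)\quad\Longrightarrow\quad\|v_n\|_i^2\ge S|v_n|_p^2-o(1).\tag{4}$$

Since $q\ge1$, each term $G$ of $F$ satisfies

$$|G(z)-G(z')|\le \mathrm{const}\,(|z|+|z'|)^{p-1}|z-z'|.\tag{5}$$

In particular each $B_i$, like $A_i$, is Lipschitz on bounded subsets of $H$. Let $e_1,\dots,e_K$ be the standard basis of $\mathbb R^K$.

**Lemma.** *Let $u^n\rightharpoonup u$ in $H$. Suppose that for each $i$ and each $\varphi\in C_c^\infty(\Omega)$ there is $L$ such that, for all small $|t|$,*

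$$\liminf_{n\to\infty}\big[E(u^n+t\varphi e_i)-E(u^n)\big]\ge-Lt^2.$$

*Then, for the same $t$,*

$$E(u+t\varphi e_i)-E(u)\ge-Lt^2,\tag{6}$$

*and $u$ solves (1).*

*Proof.* Fix $t$. By (5), the difference $F(z+t\varphi(x)e_i)-F(z)$ is bounded by a multiple of $1+|z|^{p-1}$. By Rellich's theorem, $u^n\to u$ in $L^{p-1}$. Hence

$$P(u^n+t\varphi e_i)-P(u^n)\to P(u+t\varphi e_i)-P(u).$$

The difference of the quadratic terms is affine in $u^n$, so it also passes to the limit. This proves (6).

The function $F/p$ is convex in $z_i$, and $g_i(z)$ is a subgradient, also when $q=1$ and $z_i=0$. So (6) yields

$$-Lt^2\le t\Big(\langle u_i,\varphi\rangle_i-\int g_i(u)\varphi\Big)+\frac{t^2}2\|\varphi\|_i^2.$$

Since $t$ can have either sign, the expression in parentheses vanishes. ∎

## 3. Proof of Theorem A

**Existence.** Let

$$\Lambda=\sup_{u\neq0}\frac{P(u)}{\|u\|^p}\in(0,\infty),\qquad \rho=\Lambda^{-1/(p-2)},\qquad h(r)=\frac{r^2}2-\frac{\Lambda r^p}p.$$

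Then $E(v)\ge h(\|v\|)$ for all $v$, and $h'(\rho)=0$. Every $v\in\mathcal M'$ satisfies $\|v\|^2\le\Lambda\|v\|^p$, that is, $\|v\|\ge\rho$. It therefore suffices to find a nonnegative solution with $0<\|u\|\le\rho$.

Choose $u^n\ge0$ with $\|u^n\|=\rho$, $P(u^n)\to\Lambda\rho^p$ and $u^n\rightharpoonup u$. Then $u\ge0$, $\|u\|\le\rho$ and $E(u^n)\to h(\rho)$. Since $h'(\rho)=0$, for small $|t|$ we have

$$E(u^n+t\varphi e_i)\ge h(\|u^n+t\varphi e_i\|)\ge h(\rho)-Lt^2,$$

with $L$ independent of $n$ and $t$. By the Lemma, $u$ is a solution.

Suppose $u=0$. Along a subsequence let $y_i=\lim|u_i^n|_p$. By (4) and (3),

$$S|y|^2\le\rho^2,\qquad F(y)\ge\Lambda\rho^p.$$

In particular $y\ne0$. Apply (2) to the largest $\lambda_i$. This gives $w$ with $|w|_p=1$ and $\|w\|_i^2<S$ for every $i$. Then $\|yw\|<\rho$, while $P(yw)=F(y)\ge\Lambda\rho^p$. This contradicts the definition of $\Lambda$.

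So $u$ is a ground state and attains $\mathcal B'=\rho^2/N$. It follows that every ground state has norm $\rho$ and attains $\Lambda$.

**Positivity of $\bar\beta$.** Let $\|u\|=1$ and $r_i=\|u_i\|_i$, labelled so that $r_1$ is the largest. Since $p\ge3$, $q\ge1$ and $\sum r_i^2=1$,

$$\sum_ir_i^p+\prod_ir_i^q\le r_1+r_2r_3\le r_1+\frac{1-r_1^2}2\le1.$$

Put $\bar\mu=(\mu_1\cdots\mu_K)^{1/K}$. Hölder's inequality and $C_i\le mr_i^p$ give

$$\bar\mu R\le\prod_iC_i^{1/K}\le m\prod_ir_i^q\le m-m\sum_ir_i^p\le m-\sum_iC_i.$$

By homogeneity, $\bar\beta\ge\bar\mu/K$.

**The two regimes.** Functions with one nonzero component show that $\Lambda\ge m$. If $R(u)=0$, then

$$P(u)\le m\sum_i\|u_i\|_i^p\le m\|u\|^p,\tag{7}$$

and the last inequality is strict if two components are nonzero.

If $\beta>\bar\beta$, the definition of $\bar\beta$ gives $\Lambda>m$. By (7), every ground state has $R>0$. So it lies in $\mathcal M$, and it is positive if it is nonnegative. Hence $\mathcal B=\mathcal B'$ is attained.

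If $\beta<\bar\beta$, then $P(u)<m\|u\|^p$ whenever $R(u)>0$. So every ground state has $R=0$ and gives equality in (7). It therefore has exactly one nonzero component. ∎

## 4. Proof of Theorem B

In this section and the next, constants in $O(\cdot)$ do not depend on $\beta$. Put $\sigma_i=S_i^{N/2}\mu_i^{-(N-2)/2}$ and $\Sigma=\sum_i\sigma_i$. The definition of $S_i$ and Hölder's inequality give

$$C_i\le\sigma_i\,(A_i/\sigma_i)^{p/2},\qquad D\le O(\beta)\prod_iA_i^{q/2}.\tag{8}$$

The first inequality is sharp: there are functions with $A_i=\sigma_i$ and $C_i$ arbitrarily close to $\sigma_i$.

Now let $N=K=3$, so that $p=6$ and $q=2$. On the open set $X=\{u:A_i>\sigma_i/2\text{ for all }i\}$, define

$$J=E+\sum_i\frac{(A_i-B_i)^2}{6B_i}=\frac16\sum_i\Big(A_i+\frac{A_i^2}{B_i}\Big).\tag{9}$$

Let $\gamma=\inf_XJ$. Since $B_i\ge C_i$, the sharpness of (8) gives $\gamma\le\Sigma/3$.

For each $\beta$, fix a nonnegative minimizing sequence $u^n$. It is bounded by (9). Passing to a subsequence, we may assume

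$$u^n\rightharpoonup u,\qquad (A_i,B_i,C_i,D)(u^n)\to(a_i,b_i,c_i,d).$$

**Step 1: as $\beta\to0$, we have $a_i,b_i,c_i\to\sigma_i$ and $d\to0$.**

By (9), $\sigma_i/2\le a_i\le2\Sigma$ and $b_i\ge a_i^2/(2\Sigma)$. By (8), $d=O(\beta)$ and $b_i\le a_i^3/\sigma_i^2+O(\beta)$. So any limit point $(\bar a,\bar b)$ of $(a,b)$ as $\beta\to0$ satisfies

$$2\Sigma\ge\sum_i\Big(\bar a_i+\frac{\bar a_i^2}{\bar b_i}\Big)\ge\sum_i\Big(\bar a_i+\frac{\sigma_i^2}{\bar a_i}\Big)\ge2\Sigma.$$

Equality forces $\bar a_i=\bar b_i=\sigma_i$. Since $c_i=b_i-d$, the claim follows.

From now on $\beta$ is small. Then $a_i>\sigma_i/2$, so for large $n$ the set $X$ contains a ball of fixed radius around $u^n$.

**Step 2: $a_i=b_i$ for all $i$.**

Multiplying $u_j^n$ by $\sqrt s$ changes $(a_j,c_j,d)$ into $(sa_j,s^3c_j,sd)$. The limit of $6J$ along the modified sequence is therefore a smooth function of $s$ near $1$, and it is minimal at $s=1$. With $x_i=a_i/b_i$, the vanishing of its derivative reads

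$$a_j(1+2x_j)-3c_jx_j^2-d\sum_ix_i^2=0.$$

Since $c_j=b_j-d$, this is

$$a_j(x_j-1)=d\sum_i(x_j^2-x_i^2).$$

Let $\delta=\max_j|x_j-1|$. By Step 1 we may assume $\delta\le1$, and then $\delta\min_ja_j\le16\,d\,\delta$. As $d=O(\beta)$, this forces $\delta=0$ for small $\beta$. Consequently

$$\gamma=\lim E(u^n)=\tfrac13\sum_ia_i.$$

**Step 3: $u$ is a solution.**

Let $v^n=u^n+t\varphi e_i$, with $|t|$ small and $n$ large, so that $v^n\in X$. By Step 2 and Lipschitz continuity,

$$|A_j(v^n)-B_j(v^n)|\le \mathrm{const}\,|t|+o(1),\qquad B_j(v^n)\ge b_j/2.$$

So the penalty in (9) is at most $Lt^2+o(1)$ for some $L$. Since $J(v^n)\ge\gamma$, we get $E(v^n)\ge\gamma-Lt^2-o(1)$, and the Lemma applies.

**Step 4: $u$ is positive.**

If $u_i=0$, then (4) gives $a_i(c_i/\mu_i)^{-2/p}\ge S$. By Step 1, the left side tends to $S_i<S$ as $\beta\to0$. So for small $\beta$ no component vanishes. Thus $u$ is positive, $u\in\mathcal M$, and

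$$E(u)=\tfrac13\|u\|^2\le\tfrac13\sum_ia_i=\gamma.$$

**Step 5: $\mathcal B\ge\gamma$.**

Suppose $v\in\mathcal M$ and $E(v)<\gamma$. Then $\|v\|^2<\Sigma$, and (8) applied to $v$ gives

$$1=B_i/A_i\le A_i^2/\sigma_i^2+O(\beta).$$

For small $\beta$ this puts $v$ in $X$. Then $E(v)=J(v)\ge\gamma$, a contradiction. Hence $u$ attains $\mathcal B$. ∎

## 5. Proof of Theorem C

When $q<2$, one component of the minimizer will be small, and we leave that component unpenalized. For each $k$, let

$$X_k=\{u:\ \|u\|^2<\Sigma,\ \ A_k<\sigma_k/2,\ \ A_i>\sigma_i/2\text{ for }i\ne k\}.$$

On $X_k$ define

$$J_k=E+\sum_{i\ne k}B_i\,\psi(A_i/B_i),\qquad\psi(x)=\frac{x^{N-1}-(N-1)x+N-2}{2N}.$$

Then $\psi(1)=\psi'(1)=0$, and

$$2NJ_k=NA_k-(N-2)B_k+\sum_{i\ne k}\Big(A_i+\frac{A_i^{N-1}}{B_i^{N-2}}\Big).$$

The infimum $\gamma_k=\inf_{X_k}J_k$ is finite because $X_k$ is bounded. Testing with $u_k=0$ and using the sharpness of (8) gives $N\gamma_k\le\Sigma-\sigma_k$. Take a nonnegative minimizing sequence and define $u,a_i,b_i,c_i,d$ as before. We follow the same five steps.

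**Step 1.** As $\beta\to0$, all these numbers stay bounded and $d=O(\beta)$. The upper bound on $\gamma_k$ keeps $b_i$ away from zero for $i\ne k$. By (8), any limit point satisfies $\bar b_i^{N-2}\le\bar a_i^N/\sigma_i^2$ for all $i$, and $\bar b_k\le\bar a_k$. Hence

$$2(\Sigma-\sigma_k)\ge2\bar a_k+\sum_{i\ne k}\Big(\bar a_i+\frac{\bar a_i^{N-1}}{\bar b_i^{N-2}}\Big)\ge2\bar a_k+\sum_{i\ne k}\Big(\bar a_i+\frac{\sigma_i^2}{\bar a_i}\Big)\ge2(\Sigma-\sigma_k).$$

So $a_k\to0$, and $a_i,b_i,c_i\to\sigma_i$ for $i\ne k$. For small $\beta$ and large $n$, the set $X_k$ therefore contains a ball of fixed radius around $u^n$.

**Step 2.** Put $x_i=a_i/b_i$ for $i\ne k$, and $x_k=1$. Multiplying $u^n_j$ by $\sqrt s$ changes $(a_j,c_j,d)$ into $(sa_j,s^{p/2}c_j,s^{q/2}d)$. Minimality at $s=1$ gives, for every $j$,

$$a_j\big(1+(N-1)x_j^{N-2}\big)-Nc_jx_j^{N-1}-\frac{Nd}K\sum_ix_i^{N-1}=0.\tag{10}$$

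For $j\ne k$ this is

$$a_j(x_j^{N-2}-1)=\frac{Nd}K\sum_i(x_j^{N-1}-x_i^{N-1}).$$

Thus $\delta=\max_j|x_j-1|$ satisfies $\delta\le O(\beta)\delta$, so $\delta=0$ for small $\beta$. Now (10) with $j=k$ gives $a_k=b_k$ as well. Hence $\gamma_k=\lim E(u^n)=\frac1N\sum_ia_i$.

**Step 3.** Since $\psi(1)=\psi'(1)=0$, the penalty at $u^n+t\varphi e_i$ is again at most $Lt^2+o(1)$. By the Lemma, $u$ is a solution and satisfies (6).

**Step 4.** As before, (4) and Step 1 give $u_i>0$ for $i\ne k$. If $u_k=0$, then

$$E(u+t\varphi e_k)-E(u)\le\frac{t^2}2\|\varphi\|_k^2-\frac\beta q|t|^q\int|\varphi|^q\prod_{i\ne k}u_i^q.$$

For $\varphi\ne0$ and small $t\neq0$ this contradicts (6), because $q<2$. So $u$ is a positive solution, and $E(u)=\|u\|^2/N\le\gamma_k$.

**Step 5.** It remains to show that $\mathcal B\ge\min_k\gamma_k$. Suppose $v\in\mathcal M$ has smaller energy. Then $\|v\|^2<\Sigma-\max_k\sigma_k$, and (8) applied to $v$ gives

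$$A_i\big(1-(A_i/\sigma_i)^{p/2-1}\big)\le D=O(\beta).$$

Call $i$ *small* if $A_i\le\sigma_i/2$. A small index has $0<A_i=O(D)$. Any other index has $A_i\ge\sigma_i-O(\beta)$.

For small $\beta$, the bound on $\|v\|$ forces some index $k$ to be small, and then $A_k=O(\beta)<\sigma_k/2$. If two indices were small, (8) and $q\ge1$ would give

$$0<D\le O(\beta)D^q\le O(\beta)D,$$

which is impossible for small $\beta$. So $v\in X_k$ and $E(v)=J_k(v)\ge\gamma_k$, a contradiction. ∎

## Appendix: equal linear coefficients

Nothing above depends on this appendix, and no novelty is claimed for it. Assume either that all $\lambda_i$ equal $\lambda$, or that $\Omega=\mathbb R^N$, $\lambda_i=\lambda=0$ and $H=D^{1,2}(\mathbb R^N;\mathbb R^K)$.

In both cases $S_1$ is attained. Its nonnegative extremals are multiples of positive ground states $\omega$ of $-\Delta\omega+\lambda\omega=\omega^{p-1}$. In $\mathbb R^N$ these are the Aubin–Talenti bubbles [BN, Au, Ta]. In $\mathbb R^N$ the Lemma still holds for strongly convergent sequences, since (6) is then immediate.

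**Classification ([FGS, Theorems 1.4 and 1.12]).** Let $M=\max_{|y|=1}F(y)$. With $y_i=|u_i|_p$,

$$P(u)\le F(y)\le M|y|^p\le MS_1^{-p/2}\|u\|^p.$$

Equality holds for $u=\xi\omega$, where $\xi\ge0$ maximizes $F$ on the unit sphere. Conversely, suppose equality holds for a nonzero $u\ge0$. Then $y/|y|$ is a maximizer and each nonzero $u_i$ is a scalar extremal. If some $y_j=0$, then $y/|y|=e_i$ with $\mu_i$ maximal. Otherwise, equality in Hölder's inequality makes the $u_i$ proportional.

By Section 3 applied to constant sequences, the nonnegative ground states are therefore exactly the functions $M^{-1/(p-2)}\xi\omega$. The threshold argument of Section 3 applies unchanged. Its threshold is $\sup\{\beta:M=\max_i\mu_i\}$, which is the number $\beta_0$ of [FGS].

**Large coupling ([FGS, Theorem 1.5]).** Use the variables $s_i=\xi_i^2$ on the simplex. As $\beta\to\infty$, $F/(K\beta)\to\prod s_i^{q/2}$ uniformly, and in $C^2$ near the barycentre. The barycentre is the unique maximum point of the limit, and it is nondegenerate.

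So $\xi$ is unique for large $\beta$, with $\xi_i\to K^{-1/2}$ and $M\sim\beta K^{1-p/2}$. The amplitudes $\ell_i=M^{-1/(p-2)}\xi_i$ thus satisfy $\beta^{1/(p-2)}\ell_i\to1$. In a ball, $\omega$ is also unique [AY].

**Weak coupling in $\mathbb R^3$ ([FGS, Theorem 1.15]).** Let $K=3$ and fix $\omega$. Replacing $u_i$ by $\|u_i\|_i\,\omega/\|\omega\|_i$ preserves $A_i$ and does not decrease $B_i$, so it does not increase $J$. A minimizing sequence of this form has a strongly convergent subsequence, whose limit has all components positive. This replaces the use of (4) in Section 4, and the rest is unchanged. So the level is attained by a positive solution of the form $\ell\omega$.

**Synchronized solutions ([FGS, Theorem 1.1]).** This is the argument of [FGS] with a single parametrization. Let $\mu_1\ge\dots\ge\mu_K$. For a positive vector $\ell$, the function $\ell\omega$ solves (1) if $\ell_i^2-\mu_i\ell_i^p=\beta\prod_j\ell_j^q$ for all $i$.

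Fix $Z\subset\{2,\dots,K\}$. Let $\ell_1$ range over $(0,\mu_1^{-1/(p-2)})$ and put $T=\ell_1^2-\mu_1\ell_1^p$. For $i\ge2$, let $\ell_i$ be the smaller positive root of $\ell^2-\mu_i\ell^p=T$ if $i\in Z$, and the larger root otherwise. This gives a solution for $\beta=T/\prod_j\ell_j^q$, which depends continuously on $\ell_1$.

At both ends of the interval $T\to0$. Small roots are then asymptotic to $T^{1/2}$, and large roots tend to $\mu_i^{-1/(p-2)}$. By the intermediate value theorem, $\beta$ covers the following ranges, which are those of [FGS].

| $q$ | $Z$ | range of $\beta$ |
|---|---|---|
| $1<q<2$ | $\{2\}$ | $(0,\infty)$ |
| $2$ | $\emptyset$ | $(0,\sqrt{\mu_2\mu_3})$ |
| $2$ | $\{2\}$ | $(\sqrt{\mu_1\mu_3},\infty)$ |
| $1$ | $\{K\}$ | $(0,(\mu_2\cdots\mu_{K-1})^{1/(K-2)})$ |
| $1$ | $\{2,3\}$ | $((\mu_1\mu_4\cdots\mu_K)^{1/(K-2)},\infty)$ |
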